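\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\BB{{\mathbb B}}
\def\BC{{\mathbb C}}
\def\Ht{{\tilde H}}
\def\ga{{\gamma}}
\def\area{{\rm area}}
\def\dinv{{\rm dinv}}
\def\Rise{{\rm Rise}}
\def\rise{{\rm rise}}
\def\Dia{{\rm Diag}}
\def\dia{{\rm diag}}
\def\touch{{\rm touch}}
\def\wt{{\rm wt}}
\def\Cat{{\rm Cat}}
\def\Sch{{\bf Sch}}

\title[A short proof of the $4$-variable Catalan theorem]
{A short proof of the compositional $4$-variable Catalan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2016 Zabrocki proved a conjecture of Haglund, Remmel and Wilson which
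expresses the hook Schur coefficients of $\Delta_{h_\ell}\nabla C_\alpha$ as
$q,t$-enumerators of decorated Schr\"oder paths. We give a short proof of this
theorem. It uses three basic facts about Macdonald polynomials: their eigenvalue
equation, the list of terms occurring in the one-cell Pieri rule, and their hook
coefficients. Reciprocity and all summation formulae for Pieri coefficients are
replaced by the commutation of two explicit matrices and a dimension count.
\end{abstract}

\maketitle

\section{Introduction}

The $q,t$-Catalan polynomial of Garsia and Haiman \cite{GH96} is the coefficient
of $s_{1^n}$ in $\nabla e_n$, where $\nabla$ is one of the Macdonald
eigenoperators studied in \cite{BGHT99}. Garsia and Haglund \cite{GH02} showed
that it counts Dyck paths according to two statistics, and Haglund \cite{Hag04}
obtained the other hook coefficients of $\nabla e_n$ from Schr\"oder paths. An
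elementary proof of the Catalan case was recently given by Baek, Hwang, La and
Yang \cite{BHLY26}.

These results were refined in two directions. Haglund, Morse and Zabrocki
\cite{HMZ12} split $e_n$ into pieces $C_\alpha$, indexed by compositions, which
record where a path returns to the diagonal. The hook coefficients of
$\nabla C_\alpha$ were then found by Garsia, Xin and Zabrocki \cite{GXZ12} with
the help of bijections of Hicks \cite{Hic12}. Later, in their paper on the Delta
Conjecture, Haglund, Remmel and Wilson \cite{HRW18} predicted that applying
$\Delta_{h_\ell}$ amounts to decorating $\ell$ double rises of the path. Zabrocki
\cite{Zab16} proved their prediction in its compositional form, which reads as
follows. (The symmetric functions are defined in Section~\ref{sec:sf} and the
paths in Section~\ref{sec:comb}.)

\begin{theorem}[Zabrocki]\label{thm:main}
Let $\alpha$ be a nonempty composition, let $k,\ell\geq0$ and put
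$n=|\alpha|+\ell$. Then
\begin{equation}\label{eq:main}
\left<\Delta_{h_\ell}\nabla C_\alpha,\ s_{k+1,1^{|\alpha|-k-1}}\right>
=\sum_{\substack{P\in\Sch_n^\circ\\ \dia(P)=k,\ \rise_\circ(P)=\ell\\
\touch_\circ(P)=\alpha}} q^{\dinv_\circ(P)}\,t^{\area_\circ(P)},
\end{equation}
where the Schur function is read as $0$ if $k\geq|\alpha|$.
\end{theorem}

We know of two earlier proofs. Zabrocki shows that the two sides obey the same
recurrence. This is easy for the paths. For the symmetric functions it is a long
calculation which draws on the Macdonald Cauchy identity, Macdonald--Koornwinder
reciprocity, two summation formulae for Pieri coefficients, and the summation
formula of \cite{GH02} for generalized Pieri coefficients. The second proof goes
through a much stronger statement. D'Adderio, Iraci and Vanden Wyngaerd
\cite{DIV21} identified Theorem~\ref{thm:main} as the Schr\"oder case of their
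compositional Delta conjecture, and D'Adderio and Mellit \cite{DM22} proved that
conjecture using the Dyck path algebra \cite{CM18} and the five-term relation
\cite{GM19}. Many related identities have been given shorter proofs by D'Adderio
and Romero \cite{DR23}, starting from Tesler's identity and the five-term relation.

The proof given here keeps Zabrocki's recurrence and needs none of these tools.
The left hand sides of \eqref{eq:main} are collected in a single linear
functional $L$, whose value on a Macdonald polynomial $\Ht_\mu$ is a product over
the cells of $\mu$. If $\mu$ is obtained from $\nu$ by adding a cell of weight
$x$, then
\begin{equation}\label{eq:onecell}
(1-wx)\,L(\Ht_\mu)=x(z+x)\,L(\Ht_\nu).
\end{equation}
We show that the four terms of the recurrence are the four terms of
\eqref{eq:onecell}. To do so we adjoin one variable to the ring of symmetric
functions and use an operator $Z$ on the larger ring which plays the part of $x$.

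The operator $Z$ is not new. Up to conjugation and a change of variables it is
the Lax operator of Nazarov and Sklyanin \cite{NS15}, in the extended form given
by Mickler \cite{Mic26}. The decomposition into cyclic subspaces that we use, and
the dimension count behind it, are due to Mickler and Moll \cite{MM23} for Jack
polynomials and to Mickler \cite{Mic26} for Macdonald polynomials. Those authors
deduce the decomposition from the main theorems of Nazarov and Sklyanin. We quote
nothing from these papers, since what we need follows quickly from an explicit
matrix that commutes with $Z$. Our contribution is this direct argument, together
with the observation that $Z$ turns \eqref{eq:onecell} into Zabrocki's recurrence.

\section{Symmetric functions}\label{sec:sf}

This section lists every result that is used without proof, namely (M1)--(M3)
and \eqref{eq:HMZ}.

\subsection{Symmetric function notation}
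Let $\Lambda$ be the ring of symmetric functions over $\QQ(q,t)$, with the bases
and the Hall scalar product of \cite{Mac95}. Square brackets denote plethystic
substitution, in which $q,t,u,v,y$ are all treated as variables. In particular
$f\mapsto f[1]$ is the ring homomorphism sending every $p_k$ to $1$. We put
$\Omega=\sum_{n\geq0}h_n$, so that $\Omega[X+Y]=\Omega[X]\Omega[Y]$, and
$M=(1-q)(1-t)$. A symmetric function also stands for the operator of
multiplication by that function, and $h_n=0$ for $n<0$. We write $\chi(S)$ for
$1$ or $0$ according as the statement $S$ is true or false.

\subsection{Three facts about Macdonald polynomials}
Give the cell $c$ in row $i$ and column $j$ of a partition $\mu$ the weight
$x_c=q^{j-1}t^{i-1}$, and let $B_\mu=\sum_{c\in\mu}x_c$. We write $\nu\to\mu$ if
$\mu$ is $\nu$ with one cell added, and then $x_{\mu\nu}=B_\mu-B_\nu$ is the
weight of that cell. The modified Macdonald polynomials $\Ht_\mu$ form a basis of
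$\Lambda$, and
\[
\nabla\Ht_\mu=\Big(\prod_{c\in\mu}x_c\Big)\Ht_\mu,\qquad
\Delta_f\Ht_\mu=f[B_\mu]\,\Ht_\mu .
\]
Define operators $D_k$ on $\Lambda$, for $k\in\ZZ$, by
\begin{equation}\label{eq:Ddef}
D(u)f=\sum_{k\in\ZZ}u^kD_kf=\Omega[-uX]\,f[X+M/u].
\end{equation}
The operator $D_k$ raises degree by $k$, so $D_kf=0$ when $k<-\deg f$.

\begin{itemize}
\item[(M1)] \emph{The eigenvalue equation} \cite[Theorem 1.2]{GHT99}:
$D_0\Ht_\mu=(1-MB_\mu)\Ht_\mu$.

\item[(M2)] \emph{The terms of the Pieri rule} \cite[VI (6.24)]{Mac95}:
$h_1\Ht_\nu=\sum_{\mu:\,\nu\to\mu}d_{\mu\nu}\Ht_\mu$ for some nonzero
$d_{\mu\nu}\in\QQ(q,t)$. The values of these coefficients will play no role.

\item[(M3)] \emph{The hook coefficients} \cite[VI.8, Example 2]{Mac95}: if
$\mu\vdash n$ and $0\leq k<n$, then
$\big<\Ht_\mu,s_{k+1,1^{n-k-1}}\big>=e_{n-k-1}[B_\mu-1]$. The case $k=n-1$ says
that $\Ht_\mu[1]=1$.
\end{itemize}

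Let $L:\Lambda\to\QQ(q,t)[z][[w]]$ be the $\QQ(q,t)$-linear map with
\begin{equation}\label{eq:Ldef}
L(\Ht_\mu)=\prod_{c\in\mu}\frac{x_c\,(z+x_c)}{1-wx_c}.
\end{equation}
It satisfies $L(1)=1$, and it satisfies \eqref{eq:onecell} with $x=x_{\mu\nu}$.
For $f$ homogeneous of degree $n\geq1$ we have
\begin{equation}\label{eq:Lhook}
L(f)=(1+z)\sum_{k,\ell\geq0}z^kw^\ell
\left<\Delta_{h_\ell}\nabla f,\ s_{k+1,1^{n-k-1}}\right>.
\end{equation}
Indeed, for $f=\Ht_\mu$ the operator $\nabla$ contributes $\prod_c x_c$, the sum
over $\ell$ contributes $\prod_c(1-wx_c)^{-1}$, and by (M3) the sum over $k$
together with the factor $1+z$ contributes $\prod_c(z+x_c)$.

\subsection{Creation operators and the functions $C_\alpha$}
The operators of \cite{HMZ12} are
\begin{align}
\BB_mf&=(-1)^m\,\Omega[-uX]\,f\Big[X+\frac{1-q}{u}\Big]\Big|_{u^m},
\label{eq:Bdef}\\
\BC_mf&=(-1/q)^{m-1}\,\Omega[uX]\,f\Big[X+\frac{1-q}{qu}\Big]\Big|_{u^m}.
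\label{eq:Cdef}
\end{align}
For a composition $\alpha$ with $\ell(\alpha)$ parts,
$C_\alpha=\BC_{\alpha_1}\cdots\BC_{\alpha_{\ell(\alpha)}}1$ is homogeneous of
degree $|\alpha|$. The only composition of $0$ is the empty one, and
$C_\emptyset=1$. We need two elementary identities, which do not involve $t$ or
Macdonald polynomials \cite[Section 3 and Proposition 5.2]{HMZ12}:
\begin{equation}\label{eq:HMZ}
\BB_m\BC_n=q\,\BC_n\BB_m\quad\text{if }m+n>0,
\qquad\qquad e_m=\sum_{\ga\models m}C_\ga .
\end{equation}
Since $\BB_m1=e_m$, they imply that for every $m\geq0$ and every composition
$\beta$,
\begin{equation}\label{eq:BonC}
\BB_mC_\beta=q^{\ell(\beta)}\sum_{\ga\models m}C_{(\beta,\ga)} .
\end{equation}

\section{The combinatorial recurrence}\label{sec:comb}

The recurrence of this section and the rotation that proves it are those of
\cite{Zab16}, where the rotation is credited to Hicks \cite{Hic12}. We include a
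full proof. By allowing every peak to be marked we can treat all cases together.

We identify a Dyck path with $n\geq0$ rows with its area sequence
$(a_1,\ldots,a_n)$, in which $a_1=0$ and $0\leq a_{i+1}\leq a_i+1$. Row $i$ is a
\emph{double rise} if $i<n$ and $a_{i+1}=a_i+1$, and is a \emph{peak} otherwise.
The diagonal inversions attached to row $i$ are counted by
\[
b_i=\#\{j>i: a_j=a_i\}+\#\{j<i: a_j=a_i+1\}.
\]
(In \cite{Zab16} the same numbers are listed in reading order.)

A \emph{marked path} $P$ is a Dyck path together with an arbitrary subset of its
rows. Let $\Rise(P)$ be the set of marked double rises, which are drawn with a
$\circ$, and let $\Dia(P)$ be the set of marked peaks, which are drawn as diagonal
steps. Their cardinalities are $\rise_\circ(P)$ and $\dia(P)$. Set
\begin{gather*}
\area_\circ(P)=\sum_{i=1}^na_i-\sum_{i\in\Rise(P)}a_{i+1},\qquad
\dinv_\circ(P)=\sum_{i\notin\Dia(P)}b_i,\\
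\wt(P)=q^{\dinv_\circ(P)}\,t^{\area_\circ(P)}\,z^{\dia(P)}\,w^{\rise_\circ(P)}.
\end{gather*}
Cutting the area sequence before each $0$ divides the rows into \emph{blocks}.
The \emph{rise-touch composition} $\touch_\circ(P)$ lists, block by block, the
number of rows that are not in $\Rise(P)$. Each block ends with a peak, so these
numbers are positive, and their sum is $n-\rise_\circ(P)$.

The \emph{top peak} of a nonempty path is the last row at which $a_i$ is maximal.
The set $\Sch_n^\circ$ of \emph{$\circ$-decorated Schr\"oder paths} consists of
the marked paths with $n$ rows whose top peak is unmarked.

\begin{example}\label{ex:path}
The path $(0,1,2,1,0,1)$ has $b=(1,2,0,2,2,1)$, and its top peak is row $3$. If
rows $2$ and $4$ are marked, then $\Rise(P)=\{2\}$, $\Dia(P)=\{4\}$,
$\touch_\circ(P)=(3,2)$ and $\wt(P)=q^6t^3zw$.
\end{example}

Let $\Cat_\alpha$ be the sum of $\wt(P)$ over all marked paths with
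$\touch_\circ(P)=\alpha$. It lies in $\ZZ[q,t,z][[w]]$, because the coefficient of
$w^\ell$ involves only paths with $|\alpha|+\ell$ rows, and $\Cat_\emptyset=1$.
The top peak has $b_i=0$, so marking it multiplies the weight by $z$ and leaves
$\touch_\circ$ unchanged. Hence, for $\alpha\neq\emptyset$,
\begin{equation}\label{eq:top}
\Cat_\alpha=(1+z)\sum_{n\geq1}\
\sum_{\substack{P\in\Sch_n^\circ\\ \touch_\circ(P)=\alpha}}\wt(P).
\end{equation}

\begin{prop}\label{prop:comb}
For every $m\geq0$ and every composition $\beta$,
\begin{equation}\label{eq:rec}
\Cat_{(m+1,\beta)}
=t^mq^{\ell(\beta)}\sum_{\ga\models m}\Cat_{(\beta,\ga)}
+w\,t^mq^{\ell(\beta)}\sum_{\ga\models m+1}\Cat_{(\beta,\ga)}
+\chi(m=0)\,z\,\Cat_\beta .
\end{equation}
\end{prop}

\begin{proof}
Let $\touch_\circ(P)=(m+1,\beta)$. Write the area sequence of $P$ as $(0,U+1,V)$,
where $(0,U+1)$ is the first block, $U$ and $V$ are possibly empty area sequences,
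and $U+1$ is $U$ with every entry increased by $1$. Let $P'$ be the path $(V,U)$,
in which the rows of $U$ and $V$ keep their marks. Each of these rows also keeps
its type, since the last rows of $U$ and of $V$ are peaks in both paths. Thus
$\touch_\circ(P')=(\beta,\ga)$, where $\ga$ is the rise-touch composition of $U$.

Each of these rows keeps its $b$-value as well. Pairs of rows inside $U$ or inside
$V$ are unaffected. Take a row of $U$ with entry $u$ and a row of $V$ with entry
$v$. In $P$ and in $P'$ alike, the second row is counted in the $b$-value of the
first exactly when $v=u+1$, and the first is counted in the $b$-value of the
second exactly when $u=v$. Row $1$ of $P$ is counted in no $b$-value, and
$b_1=\ell(\beta)$.

Suppose that $U$ has $p$ rows, of which $r$ are marked double rises, and let
$\delta=\chi(1\in\Rise(P))$. The first block gives $m=p-r-\delta$, so
$|\ga|=p-r=m+\delta$. In passing from $P$ to $P'$, the first sum in the definition
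of $\area_\circ$ drops by $p$ and the second drops by $r+\delta$. Therefore
$\area_\circ(P)=\area_\circ(P')+m$. There are three possibilities for row $1$.

\smallskip\noindent
{\bf Case 1}: it is unmarked. Then $\ga\models m$ and
$\wt(P)=t^mq^{\ell(\beta)}\wt(P')$.

\smallskip\noindent
{\bf Case 2}: it is a marked double rise. Then $\ga\models m+1$ and
$\wt(P)=w\,t^mq^{\ell(\beta)}\wt(P')$.

\smallskip\noindent
{\bf Case 3}: it is a marked peak. Then $U$ is empty, $m=0$ and
$\wt(P)=z\,\wt(P')$.

\smallskip
In each case $P\mapsto P'$ is a bijection onto the paths counted by the
corresponding term of \eqref{eq:rec}. To invert it, cut $P'$ after its first
$\ell(\beta)$ blocks to recover $V$ and $U$, form $(0,U+1,V)$, and mark row $1$ in
Cases 2 and 3. This row has the required type, because $U$ is nonempty in Case 2
and empty in Case 3.
\end{proof}

\begin{example}
In Example~\ref{ex:path} we have $U=(0,1,0)$ and $V=(0,1)$. The path $P'$ is
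$(0,1,0,1,0)$ with rows $3$ and $5$ marked. It has $b=(2,1,2,0,2)$, rise-touch
composition $(2,1,1)$ and weight $q^5tzw$, in agreement with Case 1.
\end{example}

\section{The symmetric function recurrence}\label{sec:sfrec}

The identity below is the main recurrence of \cite{Zab16}, written in terms of
$L$. We first deduce Theorem~\ref{thm:main} from it and then give its new proof.

\begin{theorem}\label{thm:rec}
For every $m\geq0$ and every $f\in\Lambda$,
\begin{equation}\label{eq:sfrec}
L(\BC_{m+1}f)=t^mL(\BB_mf)+w\,t^mL(\BB_{m+1}f)+\chi(m=0)\,z\,L(f).
\end{equation}
\end{theorem}

\begin{cor}\label{cor:equal}
For every composition $\alpha$ we have $L(C_\alpha)=\Cat_\alpha$.
\end{cor}

\begin{proof}
Take $f=C_\beta$ in \eqref{eq:sfrec} and apply \eqref{eq:BonC}. This shows that
the series $L(C_\alpha)$ satisfy \eqref{eq:rec}. For $\alpha\neq\emptyset$, that
recurrence expresses the coefficient of $w^\ell$ in the series indexed by $\alpha$
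through coefficients with a smaller value of $|\alpha|+\ell$. Since
$L(C_\emptyset)=1=\Cat_\emptyset$, the two families agree by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute \eqref{eq:Lhook} and \eqref{eq:top} into Corollary~\ref{cor:equal},
cancel $1+z$, and take the coefficient of $z^kw^\ell$.
\end{proof}

The proof of Theorem~\ref{thm:rec} takes three lemmas. The first records some
immediate consequences of the definition of $D(u)$. Put $c_r=h_r[M]$ and
$\kappa=M/(1-qt)$. From
\[
\sum_{r\geq0}c_ru^r=\frac{(1-qu)(1-tu)}{(1-u)(1-qtu)}=1+\frac{Mu}{(1-u)(1-qtu)}
\]
we read off
\begin{equation}\label{eq:c}
c_r=0\ \ (r<0),\qquad c_0=1,\qquad c_r=\kappa\,\big(1-(qt)^r\big)\ \ (r>0).
\end{equation}

\begin{lemma}\label{lem:D}
For $j\geq0$, $n\in\ZZ$ and $f\in\Lambda$,
\begin{align}
\sum_{i\geq0}h_{i+1}D_{j-i}f&=-D_{j+1}f,\label{eq:D1}\\
(D_{j+1}f)[1]&=-\chi(j=0)\,f[1],\label{eq:D2}\\
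D_0(h_jf)&=\sum_{r=0}^{j}c_r\,h_{j-r}D_rf,\label{eq:D3}\\
\sum_{r\geq0}c_r\,D_rD_{n-r}f&=\sum_{r\geq0}c_r\,D_{n+r}D_{-r}f.\label{eq:D4}
\end{align}
\end{lemma}

\begin{proof}
The series $\Omega[uX]D(u)f=f[X+M/u]$ contains no positive power of $u$, and the
vanishing of its coefficient of $u^{j+1}$ is \eqref{eq:D1}. Equation \eqref{eq:D2}
is the coefficient of $u^{j+1}$ in $(D(u)f)[1]=(1-u)f[1+M/u]$. Next,
\eqref{eq:Ddef} gives
\[
D(u)\big(\Omega[\pm vX]f\big)=\Omega[\pm Mv/u]\,\Omega[\pm vX]\,D(u)f .
\]
With the plus sign, the coefficient of $u^0v^j$ is \eqref{eq:D3}. With the minus
sign, and with $f[X+M/v]$ in place of $f$, we obtain
\[
\Omega[Mv/u]\,D(u)D(v)f=\Omega[-(u+v)X]\,f[X+M/u+M/v]
\]
in $\Lambda((u))((v))$. The right hand side is symmetric in $u$ and $v$, so the
coefficients of $u^0v^n$ and $u^nv^0$ on the left are equal. This is \eqref{eq:D4}.
\end{proof}

Now adjoin a variable $y$ of degree $1$. Define $\QQ(q,t)$-linear maps
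$\pi_0,\pi_1:\Lambda[y]\to\Lambda$ and $Z:\Lambda[y]\to\Lambda[y]$ by
\[
\pi_0(y^jf)=\chi(j=0)\,f,\qquad \pi_1(y^jf)=h_{j+1}f,\qquad
Z(y^jf)=(qt)^j\sum_{i\geq0}y^i\,D_{j-i}f
\]
for $j\geq0$ and $f\in\Lambda$. The sum is finite and $Z$ preserves degree. By the
definitions and \eqref{eq:D1},
\begin{equation}\label{eq:piZ}
\pi_0Z(y^jf)=(qt)^jD_jf,\qquad \pi_1Z(y^jf)=-(qt)^jD_{j+1}f .
\end{equation}
We regard $Z$ as the matrix with entries $Z_{ij}=(qt)^jD_{j-i}$, where $i,j\geq0$.

\begin{lemma}\label{lem:A}
There is a linear operator $A$ on $\Lambda[y]$ such that
\begin{itemize}
\item[(a)] $AZ=ZA$;
\item[(b)] $Af=D_0f$ for $f\in\Lambda$, and $\pi_0A=D_0\pi_0$;
\item[(c)] $\pi_1(A-MZ)=D_0\pi_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $g_r=c_r-\kappa$. By \eqref{eq:c} we have $g_r=-\kappa(qt)^r$ and
$g_{-r}=-\kappa$ for $r>0$, so
\begin{equation}\label{eq:g}
g_r=(qt)^rg_{-r}\qquad\text{for all }r\in\ZZ.
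\end{equation}
Let $G$ be the matrix with entries $G_{ij}=g_{j-i}D_{j-i}$, and let $A=G+\kappa Z$.

(a) It is enough to show that $G$ commutes with $Z$. Using \eqref{eq:g} in the
form $(qt)^kg_{j-k}=(qt)^jg_{k-j}$, we find
\begin{align*}
(GZ-ZG)_{ij}&=\sum_{k\geq0}\big((qt)^jg_{k-i}-(qt)^kg_{j-k}\big)D_{k-i}D_{j-k}\\
&=(qt)^j\sum_{k\geq0}\big(c_{k-i}-c_{k-j}\big)D_{k-i}D_{j-k}.
\end{align*}
Put $k=i+r$ in the terms with $c_{k-i}$ and $k=j+r$ in the terms with $c_{k-j}$.
The result vanishes by \eqref{eq:D4} with $n=j-i$.

(b) We have $A_{ij}=\big(c_{j-i}-\kappa(1-(qt)^j)\big)D_{j-i}$. By \eqref{eq:c},
the only nonzero entry with $i=0$ or $j=0$ is $A_{00}=D_0$.

(c) Since $M=\kappa(1-qt)$, the entries of $A-MZ$ are $(c_{j-i}-c_{j+1})D_{j-i}$.
Applying \eqref{eq:D1} and then \eqref{eq:D3}, we get
\[
\pi_1(A-MZ)(y^jf)=\sum_{r=0}^{j}c_r\,h_{j+1-r}D_rf+c_{j+1}D_{j+1}f
=D_0(h_{j+1}f).\qedhere
\]
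\end{proof}

The last lemma makes precise the sense in which $Z$ is the weight of an added
cell. The sums in it run over all $\mu$ with $\nu\to\mu$.

\begin{lemma}\label{lem:span}
For every partition $\nu$ and every $k\geq0$,
\begin{equation}\label{eq:cell}
\pi_1Z^k\Ht_\nu=\sum_{\mu}d_{\mu\nu}\,x_{\mu\nu}^k\,\Ht_\mu,\qquad
\pi_0Z^k\Ht_\nu=\sum_{\mu}d_{\mu\nu}\,x_{\mu\nu}^{k+1}\,\Ht_\nu .
\end{equation}
Moreover the elements $Z^k\Ht_\nu$ span $\Lambda[y]$.
\end{lemma}

\begin{proof}
Let $W_\nu$ be the span of the $Z^k\Ht_\nu$ for $k\geq0$. By (M1) and
Lemma~\ref{lem:A}(a),(b), the operator $A$ acts on $W_\nu$ as the scalar
$1-MB_\nu$. For $F\in W_\nu$, Lemma~\ref{lem:A}(c) therefore reads
\[
M\,\pi_1ZF=(1-MB_\nu-D_0)\,\pi_1F .
\]
By (M1), the operator on the right multiplies $\Ht_\mu$ by $M(B_\mu-B_\nu)$.
Starting from $\pi_1\Ht_\nu=h_1\Ht_\nu$ and (M2), we get the first formula by
induction on $k$.

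By Lemma~\ref{lem:A}(b), $D_0\pi_0F=(1-MB_\nu)\pi_0F$ for $F\in W_\nu$. Different
partitions have different $B_\nu$, so $\pi_0F$ is a multiple of $\Ht_\nu$. To find
the multiple, evaluate at $X=1$. Equations \eqref{eq:piZ} and \eqref{eq:D2} show
that $(\pi_0F)[1]=(\pi_1ZF)[1]$ for all $F\in\Lambda[y]$. Since every Macdonald
polynomial takes the value $1$, the second formula follows from the first.

For fixed $\nu$, the $x_{\mu\nu}$ are distinct and the $d_{\mu\nu}$ are nonzero.
By the first formula and the Vandermonde determinant, $\dim W_\nu$ is at least the
number of $\mu$ with $\nu\to\mu$. The $W_\nu$ lie in different eigenspaces of $A$,
so their sum is direct. Hence $\sum_{\nu\vdash n}W_\nu$ has dimension at least
$N_n$, the number of pairs $\nu\to\mu$ with $\nu\vdash n$. A partition has one
more addable cell than it has removable cells, so $N_n=N_{n-1}+p(n)$, where
$N_{-1}=0$ and $p(n)$ is the number of partitions of $n$. Thus
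$N_n=p(0)+\cdots+p(n)$. This is the dimension of the degree $n$ component of
$\Lambda[y]$, and so the $W_\nu$ with $\nu\vdash n$ span that component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
We claim that every $F\in\Lambda[y]$ satisfies
\begin{equation}\label{eq:key}
L(\pi_1F)-w\,L(\pi_1ZF)=z\,L(\pi_0F)+L(\pi_0ZF).
\end{equation}
By Lemma~\ref{lem:span} we may assume that $F=Z^k\Ht_\nu$. Then \eqref{eq:cell}
turns \eqref{eq:key} into
\[
\sum_\mu d_{\mu\nu}\,x_{\mu\nu}^k\,(1-wx_{\mu\nu})\,L(\Ht_\mu)
=\sum_\mu d_{\mu\nu}\,x_{\mu\nu}^{k+1}\,(z+x_{\mu\nu})\,L(\Ht_\nu),
\]
which holds term by term by \eqref{eq:onecell}.

Given $m\geq0$ and $f\in\Lambda$, write $f[X+(1-q)y/q]=\sum_{r\geq0}y^rf_r$ and
choose
\[
F=(-1/q)^m\sum_{r\geq0}y^{m+r}f_r .
\]
Then $\pi_0F=\chi(m=0)f$, and $\pi_1F=\BC_{m+1}f$ by \eqref{eq:Cdef}. Since
$M+t(1-q)=1-q$, for every $n$ we have
\[
\sum_{r\geq0}(qt)^rD_{n+r}f_r
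=\Omega[-uX]\,f\Big[X+\frac Mu+\frac{t(1-q)}{u}\Big]\Big|_{u^n}=(-1)^n\,\BB_nf .
\]
Taking $n=m$ and $n=m+1$ and using \eqref{eq:piZ}, we obtain $\pi_0ZF=t^m\BB_mf$
and $\pi_1ZF=t^m\BB_{m+1}f$. With these four values, \eqref{eq:key} is
\eqref{eq:sfrec}.
\end{proof}

\section{Remarks}

Summing \eqref{eq:main} over all $\alpha\models n-\ell$ and using \eqref{eq:HMZ}
gives the non-compositional statement, for $\Delta_{h_\ell}\nabla e_{n-\ell}$. The
coefficients of $w^0$ and of $z^0w^0$ give the $q,t$-Schr\"oder and $q,t$-Catalan
theorems in their $(\dinv,\area)$ form.

The proof matches each case of Proposition~\ref{prop:comb} with one term of the
identity $L(\Ht_\mu)=x^2L(\Ht_\nu)+wx\,L(\Ht_\mu)+zx\,L(\Ht_\nu)$. The three terms
on the right correspond, in this order, to a first row that is unmarked, a marked
double rise, or a marked peak. The restriction to hooks is what makes $L(\Ht_\mu)$
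a product over cells, and we do not claim that the method reaches other Schur
coefficients.

Finally, we make the link with earlier work on $Z$ explicit. The operator $Z$ is a
composite of three maps: the scaling $y\mapsto qty$, the translation
$X\mapsto X+My$, and multiplication by $\Omega[-X/y]$ followed by the removal of
negative powers of $y$. After a change of alphabet and parameters, the Lax
operator of \cite{Mic26} is the composite of the same invertible maps with the
third one applied first. The two operators are therefore conjugate. The fact that
$\pi_0Z^k$ acts diagonally on Macdonald polynomials is a form of the main theorem
of \cite{NS15}, and the spanning statement of Lemma~\ref{lem:span} corresponds to
the spectral theorem of \cite{Mic26}. The space $\Lambda[y]$ is also the component
$V_1$ of the Carlsson--Mellit module \cite{CM18}. Its description by pairs
$\nu\to\mu$, which motivated \eqref{eq:cell}, is part of the geometric picture of
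Carlsson, Gorsky and Mellit \cite{CGM20}.

\end{document}
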